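\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

\title[Generators for weakly ramified extensions]{A short construction of Galois module generators \\ for weakly ramified extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a weakly ramified Galois extension of local fields with group $G$ and wild inertia subgroup $G_{1}$.
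For $n \equiv 1 \bmod |G_{1}|$, Johnston constructed an explicit free generator of the ideal $\fP_{L}^{n}$ over $\cO_{K}[G]$.
We give a shorter proof of his theorem: a generator is obtained from one for the maximal tamely ramified subextension
on multiplying by the constant term of a Lagrange interpolation polynomial.
The proof requires no complement to $G_{1}$, no cohomology and no computation of the different.
We also shorten the proof of his theorem on the structure of $\cO_{L}$ over its associated order.
The residue fields need not be finite, provided that their extension is separable.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete local field of residue characteristic $p>0$ and let $L$ be a finite Galois extension of $K$ with group $G$.
Throughout, extensions of residue fields are assumed to be separable, as they always are when the residue fields are finite.
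Write $\cO_{L} \supseteq \fP_{L}$ for the valuation ring of $L$ and its maximal ideal.
The $i$th ramification group $G_{i}$ is the kernel of the action of $G$ on $\cO_{L}/\fP_{L}^{i+1}$.
The extension is called tamely ramified if $G_{1}=1$, wildly ramified if $G_{1} \neq 1$, and weakly ramified if $G_{2}=1$.
Our concern is to write down elements whose conjugates form an $\cO_{K}$-basis of a given fractional ideal $\fP_{L}^{n}$,
that is, free generators of $\fP_{L}^{n}$ over $\cO_{K}[G]$.

In the tamely ramified case every $\fP_{L}^{n}$ has a free generator.
For $n=0$ this is known as Noether's theorem, and for all $n$ it is due to Ullom \cite{Ullom};
constructive proofs were found by Kawamoto \cite{Kawamoto} and Chapman \cite{Chapman}.
Following work of Ullom \cite{Ullom} and Erez \cite{Erez}, K\"ock \cite[Th.\ 1.1]{Kock} showed that in general a free generator
exists precisely when $L/K$ is weakly ramified and $n \equiv 1 \bmod |G_{1}|$.
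His existence proof establishes cohomological triviality by means of Hilbert's formula for the different and a Herbrand quotient,
deduces projectivity, and then appeals to a theorem of Swan. It does not produce a generator.

For finite residue fields, an explicit generator was constructed by Johnston \cite[Th.\ 1.1]{Johnston}.
Using the Schur--Zassenhaus Theorem and the Frattini argument, he enlarges $L$ so that the Galois group becomes an iterated
semi-direct product of a wild, a tame and an unramified part.
He finds a generator for each part, again using Hilbert's formula for the first, glues the three together in two stages,
and takes a trace back to $L$.
We shall prove his theorem in the following form, in which a single product accounts for all the wild ramification.

\begin{theorem}\label{thm:ideal}
Suppose that $L/K$ is weakly ramified and that $n \in \Z$ satisfies $n \equiv 1 \bmod |G_{1}|$.
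Put $E=L^{G_{1}}$ and $m=1+(n-1)/|G_{1}|$.
Then one can explicitly construct a free generator $\eta$ of $\fP_{E}^{m}$ over $\cO_{K}[G/G_{1}]$.
For any such free generator $\eta$ and any uniformizer $\pi_{L}$ of $L$, the element
\[
\varepsilon = \eta \prod_{1 \neq \sigma \in G_{1}} \frac{\sigma(\pi_{L})}{\sigma(\pi_{L})-\pi_{L}}
\]
is a free generator of $\fP_{L}^{n}$ over $\cO_{K}[G]$.
(The complete formula appears in \S \ref{sec:explicit}.)
\end{theorem}

The proof has three short steps.
Because $G_{1}$ is a normal $p$-subgroup, an element of $\fP_{L}^{n}$ is a free generator as soon as its trace to $E$ is a free generator
of $\fP_{L}^{n} \cap E = \fP_{E}^{m}$ (\S \ref{subsec:trace}).
Because $E/K$ is tamely ramified, Kawamoto's method supplies $\eta$ (\S \ref{subsec:tame}).
Finally, the displayed product has trace $1$, and weak ramification gives it exactly the valuation needed
to place $\varepsilon$ in $\fP_{L}^{n}$ (\S \ref{sec:theta}).
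The saving comes from the first step. To glue generators one must know how the rest of the Galois group acts on the wild factor,
and this is why a complement to $G_{1}$ is needed in \cite{Johnston}. Here only the trace and the valuation of that factor matter.
The separate ingredients have classical sources, given in Remarks \ref{rmk:trace}, \ref{rmk:tame} and \ref{rmk:theta};
our contribution is their combination and the resulting formula.
In \S \ref{sec:explicit} we also show that the particular generators of \cite{Johnston} can be recovered by the same method.

The associated order of $\cO_{L}$ is $\fA_{L/K} = \{ x \in K[G] \mid x\cO_{L} \subseteq \cO_{L} \}$.
For wildly and weakly ramified abelian extensions of $p$-adic fields, Byott \cite[Th.\ 5]{Byott99} determined this order
and showed that $\cO_{L}$ is free over it.
Johnston \cite[Th.\ 1.2]{Johnston} proved the following generalisation for finite residue fields by comparing module indices.
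In \S \ref{sec:order} we obtain it directly from the lemma of \S \ref{subsec:trace}.

\begin{theorem}\label{thm:order}
Suppose that $L/K$ is wildly and weakly ramified. Let $\pi_{K}$ be a uniformizer of $K$ and put $\Tr_{G_{0}}=\sum_{\tau \in G_{0}} \tau$.
Then $\fA_{L/K}=\cO_{K}[G][\pi_{K}^{-1}\Tr_{G_{0}}]$, and $\cO_{L}$ is freely generated over $\fA_{L/K}$
by each free generator of $\fP_{L}$ over $\cO_{K}[G]$.
\end{theorem}

\subsection{Conventions and notation}
A complete local field is here a complete discretely valued field of residue characteristic $p>0$.
For such a field $F$, the symbols $\cO_{F}$, $\fP_{F}$, $\overline{F}$, $\pi_{F}$ and $v_{F}$ denote its valuation ring, maximal ideal,
residue field, a uniformizer and the normalised valuation.
Groups act on the left. For a finite group $H$ we put $\Tr_{H}=\sum_{\tau \in H}\tau$,
and $\mu_{e}$ is the group of $e$th roots of unity.

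\section{Preliminaries}

\subsection{Standard facts}\label{subsec:facts}
Besides Nakayama's Lemma and the Normal Basis Theorem for fields, we use only the following textbook facts.
For (a)--(c), see \cite[I, \S 6; II, \S 2; III, \S 5; IV, \S\S 1--2]{Serre}.
\begin{enumerate}[label=\rm{(\alph*)}]
\item Each $\fP_{L}^{m}$ is a free $\cO_{K}$-module of rank $[L:K]$.
If $L/K$ is totally ramified of degree $e$, then $\pi_{L}^{m},\ldots,\pi_{L}^{m+e-1}$ is a basis.
\item The splitting field of a monic polynomial over $\cO_{K}$ with separable reduction is unramified over $K$.
An unramified Galois extension has the same Galois group as its residue field extension.
\item The $G_{i}$ are normal in $G$, the field $L^{G_{0}}$ is the maximal unramified subextension of $L/K$,
and $L/L^{G_{0}}$ is totally ramified. The group $G_{1}$ is the Sylow $p$-subgroup of $G_{0}$.
An element $\sigma \in G_{0}$ lies in $G_{i}$ if and only if $v_{L}(\sigma(\pi_{L})-\pi_{L}) \geq i+1$.
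\item A finite $p$-group acting linearly on a non-zero vector space in characteristic $p$ fixes a non-zero vector.
(Count fixed points modulo $p$ in the $\F_{p}$-span of a non-zero orbit.)
\end{enumerate}

\subsection{A lemma on traces of generators}\label{subsec:trace}
No hypothesis on the ramification groups is needed for our first lemma.

\begin{lemma}\label{lem:trace}
Let $H$ be a normal subgroup of $G$, let $E=L^{H}$ and let $\fI$ be a non-zero fractional ideal of $\cO_{L}$.
Let $\varepsilon \in \fI$ and put $\eta=\Tr_{L/E}(\varepsilon)$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If $\varepsilon$ is a free generator of $\fI$ over $\cO_{K}[G]$, then $\eta$ is a free generator of $\fI \cap E$ over $\cO_{K}[G/H]$.
\item If $H$ is a $p$-group, then the converse holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ run over a set of coset representatives for $G/H$.
For any commutative ring $R$, the submodule of $R[G]$ fixed under left multiplication by $H$ has as an $R$-basis
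the coset sums $\Tr_{H}s=s\Tr_{H}$.
Since $s\Tr_{H} \cdot \varepsilon=s(\eta)$, we obtain (i) by taking $H$-invariants in the isomorphism
$\cO_{K}[G] \longrightarrow \fI$, $x \mapsto x \cdot \varepsilon$.

For (ii), consider the map $\overline{K}[G] \longrightarrow \fI/\pi_{K}\fI$ given by $x \mapsto x \cdot \overline{\varepsilon}$.
Its kernel is a left ideal, so $H$ acts on it.
Let $x$ be an $H$-fixed element of the kernel and write $x=\sum_{s} \overline{a_{s}}\, s\Tr_{H}$ with $a_{s} \in \cO_{K}$. Then
\[
\sum_{s} a_{s}\, s(\eta) \in \pi_{K}\fI \cap E = \pi_{K}(\fI \cap E).
\]
The $s(\eta)$ form an $\cO_{K}$-basis of $\fI \cap E$, so $\pi_{K}$ divides every $a_{s}$ and $x=0$.
By (d), the kernel is therefore zero.
As $\fI/\pi_{K}\fI$ has dimension $|G|$, the map is bijective, and Nakayama's Lemma shows that the conjugates of $\varepsilon$
form an $\cO_{K}$-basis of $\fI$.
\end{proof}

\begin{remark}\label{rmk:trace}
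Part (i) is standard. Part (ii) is a relative form of the well-known criterion that, for a $p$-group in characteristic $p$,
a vector generates a copy of the regular representation exactly when its trace is non-zero;
see Childs and Orzech \cite[Th.\ 1]{ChildsOrzech} or Thomas \cite[Prop.\ 7]{Thomas}.
The analogous relative statement for normal bases of finite fields is also familiar.
Johnston \cite[\S 5]{Johnston} applies the criterion to $\fI/\pi_{K}\fI$ for totally ramified $p$-extensions.
We have followed him in this, but have allowed the $p$-group to be a proper normal subgroup of $G$.
\end{remark}

\subsection{Tamely ramified extensions}\label{subsec:tame}
We include a full proof of the tame case. The units $u_{i}$ below may all be taken to be $1$;
other values are needed only in Proposition \ref{prop:split}.

\begin{prop}\label{prop:tame}
Let $E/K$ be a finite Galois extension whose ramification index $e$ is prime to $p$.
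Let $N$ be the splitting field of $X^{e}-\pi_{K}$ over $E$ and let $\varpi \in N$ be a root.
Let $M$ be the maximal unramified subextension of $N/K$ and let $\beta \in \cO_{M}$ lift a normal basis generator of $\overline{M}/\overline{K}$.
Let $m \in \Z$ and $u_{0},\ldots,u_{e-1} \in \cO_{K}^{\times}$, and put $\alpha=\sum_{i=0}^{e-1}u_{i}\varpi^{m+i}$.
Then $\Tr_{N/E}(\beta\alpha)$ is a free generator of $\fP_{E}^{m}$ over $\cO_{K}[\Gal(E/K)]$.
\end{prop}

\begin{proof}
The extension $N/K$ is a compositum of Galois extensions; let $\Gamma$ be its group.
Over $E$, the field $N$ is also the splitting field of $X^{e}-\pi_{K}/\pi_{E}^{e}$, whose reduction is separable.
Thus $N/E$ is unramified and $\fP_{N}^{m} \cap E=\fP_{E}^{m}$.
By Lemma \ref{lem:trace} (i) and a comparison of ranks, it is enough to show that the submodule
$V=\cO_{K}[\Gamma] \cdot \beta\alpha$ of $\fP_{N}^{m}$ is all of $\fP_{N}^{m}$.

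Now $N/M$ is totally ramified of degree $e$ with uniformizer $\varpi$, so $N \simeq M[X]/(X^{e}-\pi_{K})$.
Also $\mu_{e} \subseteq M$, because $\mu_{e} \subseteq N$ and $K(\mu_{e})/K$ is unramified.
Hence for each $\zeta \in \mu_{e}$, each $\sigma \in \Gal(M/K)$ extends to an element of $\Gamma$ sending $\varpi$ to $\zeta\varpi$.
It follows that $V$ contains all the products $\sigma(\beta)\alpha_{\zeta}$, where $\alpha_{\zeta}=\sum_{i} u_{i}(\zeta\varpi)^{m+i}$.
The $\sigma(\beta)$ span $\cO_{M}$ over $\cO_{K}$ by Nakayama's Lemma, so $V \supseteq \sum_{\zeta}\cO_{M}\alpha_{\zeta}$.
This last $\cO_{M}$-module contains
\[
\frac{1}{eu_{i}}\sum_{\zeta \in \mu_{e}} \zeta^{-m-i}\alpha_{\zeta}=\varpi^{m+i} \qquad (0 \leq i \leq e-1),
\]
and so equals $\fP_{N}^{m}$ by (a).
\end{proof}

\begin{remark}\label{rmk:tame}
The idea of making an unramified extension, multiplying an unramified generator by a sum of powers of a Kummer uniformizer,
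and taking the trace is Kawamoto's \cite{Kawamoto}; see also \cite{Chapman} and \cite[\S 2]{Johnston}.
As in \cite{Johnston}, a normal basis of a residue field extension is regarded as given.
This cannot be avoided, since in the unramified case a free generator of $\cO_{L}$ is the same thing as a lift
of a normal basis generator of $\overline{L}/\overline{K}$.
\end{remark}

\section{An element of trace one}\label{sec:theta}

Weak ramification enters the proof only through the next lemma.

\begin{lemma}\label{lem:theta}
Suppose that $L/K$ is weakly ramified. Let $E=L^{G_{1}}$, let $\pi$ be a uniformizer of $L$ and put
\[
\theta=\prod_{1 \neq \sigma \in G_{1}} \frac{\sigma(\pi)}{\sigma(\pi)-\pi}.
\]
Then $v_{L}(\theta)=1-|G_{1}|$ and $\Tr_{L/E}(\theta)=1$.
\end{lemma}

\begin{proof}
A non-trivial $\sigma \in G_{1}$ does not lie in $G_{2}$, so $v_{L}(\sigma(\pi)-\pi)=2$ by (c).
Thus each factor of $\theta$ has valuation $-1$, and the points $\tau(\pi)$ for $\tau \in G_{1}$ are distinct.
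Lagrange interpolation of the constant polynomial $1$ at these points gives
\[
1=\sum_{\tau \in G_{1}} \ \prod_{\sigma \in G_{1},\, \sigma \neq \tau} \frac{\sigma(\pi)-X}{\sigma(\pi)-\tau(\pi)}.
\]
At $X=0$ the term indexed by $\tau$ is $\tau(\theta)$.
\end{proof}

\begin{remark}\label{rmk:theta}
These interpolation polynomials are the ones in Artin's proof of the Normal Basis Theorem \cite[Th.\ 28]{Artin}.
The mere existence of an element with this trace and valuation can also be read off from the different,
as in \cite[Lem.\ 1.5]{Kock} or \cite[\S 4]{Byott11}.
It amounts to the vanishing of the Tate cohomology group $\hat{H}^{0}(G_{1},\fP_{L})$, which is part of what K\"ock proves.
\end{remark}

\section{The explicit formula for a generator}\label{sec:explicit}

\begin{theorem}\label{thm:explicit}
Suppose that $L/K$ is weakly ramified and that $n \equiv 1 \bmod |G_{1}|$. Make the following definitions and choices.
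\begin{itemize}
\item Put $E=L^{G_{1}}$, $w=|G_{1}|$, $e=|G_{0}/G_{1}|$ and $m=1+(n-1)/w$.
\item Choose any uniformizers $\pi_{K}$ of $K$ and $\pi_{L}$ of $L$.
\item Choose a root $\varpi$ of $X^{e}-\pi_{K}$ in its splitting field $N$ over $E$.
\item In the maximal unramified subextension $M$ of $N/K$, choose a lift $\beta \in \cO_{M}$ of a normal basis generator of $\overline{M}/\overline{K}$.
\end{itemize}
Then $\fP_{L}^{n}$ is freely generated over $\cO_{K}[G]$ by
\[
\varepsilon=\Tr_{N/E}\bigl(\beta\varpi^{m}(1+\varpi+\cdots+\varpi^{e-1})\bigr)
\prod_{1 \neq \sigma \in G_{1}} \frac{\sigma(\pi_{L})}{\sigma(\pi_{L})-\pi_{L}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:ideal} and \ref{thm:explicit}]
By (c), $E/K$ is Galois with ramification index $e$ prime to $p$.
Hence the first factor in the formula is a free generator of $\fP_{E}^{m}$ over $\cO_{K}[G/G_{1}]$, by Proposition \ref{prop:tame}.
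Let $\eta$ be any free generator of this module and put $\varepsilon=\eta\theta$, with $\theta$ as in Lemma \ref{lem:theta}. Then
\[
v_{L}(\varepsilon) \geq mw+1-w=n \qquad \textrm{and} \qquad \Tr_{L/E}(\varepsilon)=\eta\,\Tr_{L/E}(\theta)=\eta.
\]
Moreover $\fP_{L}^{n} \cap E=\fP_{E}^{m}$, since $v_{L}=wv_{E}$ on $E$ and $(m-1)w<n \leq mw$.
Lemma \ref{lem:trace} (ii) with $H=G_{1}$ completes the proof.
\end{proof}

\begin{remark}
Lemma \ref{lem:trace} in fact describes all the free generators of $\fP_{L}^{n}$:
they are the elements of $\fP_{L}^{n}$ whose trace to $E$ freely generates $\fP_{E}^{m}$.
\end{remark}

\begin{example}
Consider the totally ramified $S_{3}$-extension $L=\Q_{3}(\sqrt{-3},\rho)$ of $K=\Q_{3}$, where $\rho^{3}=2$ (see \cite[\S 6]{Johnston}).
We have $v_{L}(\sqrt{-3})=3$ and $v_{L}(1+\rho)=2$, so $\pi_{L}=\sqrt{-3}/(1+\rho)$ is a uniformizer.
The two factors of $\theta$ are $(1+\rho)/(\rho-\zeta\rho)$ for $1 \neq \zeta \in \mu_{3}$.
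Both have valuation $-1$, so $L/K$ is weakly ramified, and $\theta=(1+\rho^{-1})^{2}/3$.
Taking $\pi_{K}=-3$ gives $N=E=\Q_{3}(\sqrt{-3})$ and $M=K$, so we may take $\beta=1$.
Thus $(\sqrt{-3}-3)(1+\rho^{-1})^{2}/3$ freely generates $\fP_{L}$ over $\Z_{3}[S_{3}]$.
\end{example}

The rest of this section is not needed for Theorems \ref{thm:ideal} and \ref{thm:order}.
Its purpose is to recover the formula of \cite[Th.\ 4.1]{Johnston}.
The `doubly split' extensions considered there satisfy the hypotheses of the next proposition, with the element $\pi_{S}$ of loc.\ cit.\ as $\varpi$.
That such generators descend by the trace, as in \cite[Th.\ 4.2]{Johnston}, is a case of Lemma \ref{lem:trace} (i).

\begin{prop}\label{prop:split}
In the situation of Theorem \ref{thm:explicit}, suppose that $\varpi \in E$ and that $G_{1}$ has a complement $T$ in $G$.
Let $\pi_{T}$ be a uniformizer of $L^{T}$, let $a,b \in \Z$ satisfy $aw+be=1$ and let $u_{0},\ldots,u_{e-1} \in \cO_{K}^{\times}$.
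Then $\gamma=\pi_{T}^{nb}\varpi^{na}\beta\sum_{i=0}^{e-1}u_{i}\varpi^{i}$ is a free generator of $\fP_{L}^{n}$ over $\cO_{K}[G]$.
\end{prop}

\begin{proof}
We first claim that if $\delta \in L^{\times}$ and $v_{L}(\delta) \equiv 1 \bmod w$, then $v_{L}(\Tr_{L/E}(\delta))=v_{L}(\delta)+w-1$.
After scaling by an element of $E$, we may assume that $v_{L}(\delta)=1-w$.
Lemma \ref{lem:trace} (ii) for $L/E$ gives $\fP_{L}^{1-w}=\cO_{E}[G_{1}] \cdot \theta$.
So $\delta=\sum_{\sigma}c_{\sigma}\sigma(\theta)$ with $c_{\sigma} \in \cO_{E}$, and $\Tr_{L/E}(\delta)=\sum_{\sigma}c_{\sigma}$.
As $G_{1}$ acts trivially on $\fP_{L}^{1-w}/\fP_{L}^{2-w}$, we have $\delta \equiv \Tr_{L/E}(\delta)\theta \bmod \fP_{L}^{2-w}$.
Hence $\Tr_{L/E}(\delta)$ is a unit, as claimed.

Since $E/K$ is Galois and contains a root of the irreducible polynomial $X^{e}-\pi_{K}$, we have $N=E$.
Also $v_{L}(\varpi)=w$ and $v_{L}(\pi_{T})=|T \cap G_{0}|=e$, so $\gamma \in \fP_{L}^{n}$.
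The element $\kappa=\Tr_{L/E}(\pi_{T}^{nb})$ is fixed by both $G_{1}$ and $T$, so it lies in $K$.
As $nbe \equiv 1 \bmod w$, the claim gives $v_{L}(\kappa\varpi^{na})=n+w-1=mw$.
Because $\varpi^{e}=\pi_{K}$, it follows that $\kappa\varpi^{na}=u\varpi^{m}$ for some $u \in \cO_{K}^{\times}$.
Therefore $\Tr_{L/E}(\gamma)=\beta\sum_{i}uu_{i}\varpi^{m+i}$, and we conclude by Proposition \ref{prop:tame} and Lemma \ref{lem:trace} (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Put $F=L^{G_{0}}$, $t=\pi_{K}^{-1}\Tr_{G_{0}}$ and $\Lambda=\cO_{K}[G][t]$.
The element $t$ is central in $K[G]$, and $t^{2}=\pi_{K}^{-1}|G_{0}|\,t$ lies in $\cO_{K}t$ because $p$ divides $|G_{0}|$.
Hence $\Lambda=\cO_{K}[G]+\cO_{K}[G]t$.

Let $\varepsilon$ freely generate $\fP_{L}$ over $\cO_{K}[G]$; such elements exist by Theorem \ref{thm:ideal}.
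Lemma \ref{lem:trace} (i) with $H=G_{0}$ gives $\cO_{K}[G]\Tr_{G_{0}} \cdot \varepsilon=\fP_{L} \cap F=\pi_{K}\cO_{F}$.
Since $F$ and $L$ have the same residue field, we obtain
\[
\Lambda \cdot \varepsilon=\fP_{L}+\cO_{F}=\cO_{L}.
\]
As $\Lambda$ is a ring, this implies $\Lambda \subseteq \fA_{L/K}$.
On the other hand, $\fA_{L/K} \cdot \varepsilon \subseteq \cO_{L}=\Lambda \cdot \varepsilon$,
and $x \mapsto x \cdot \varepsilon$ is injective on $K[G]$.
Thus $\fA_{L/K}=\Lambda$, and $\varepsilon$ freely generates $\cO_{L}$ over this order.
\end{proof}

\end{document}
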